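\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[scale={.8,.75}]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of H\"older regularity\\ for a fractional porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
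\maketitle

\begin{abstract}
  Imbert, Tarhini and Vigneron proved that the non-negative
  $L^1\cap L^\infty$ weak solutions of
  \[
  \partial_t u=\nabla\cdot\left(u\nabla(-\Delta)^{\frac\alpha2-1}u^{m-1}\right),
  \qquad 0<\alpha<2,\quad m\ge2,
  \]
  built by Biler, Imbert and Karch are H\"older continuous at positive
  times. We give a proof that uses no De Giorgi lemma and no iteration over
  scales, and that is the same for all $\alpha$. For one large exponent $p$,
  a localized version of
  \[
  \iint\frac{\bigl|\sqrt{u(t,x)}-\sqrt{u(t,y)}\bigr|^p}{|x-y|^{2N+1}}\dx\dy
  \]
  satisfies a differential inequality that bounds it at positive times.
  This inequality follows from pointwise estimates on the integrand, and
  Morrey's embedding turns it into a H\"older bound.

\bigskip\noindent
\textbf{MSC Primary:} 35B65.\\
\textbf{MSC Secondary:} 35K55, 35R11, 76S05.
\end{abstract}

\section{Introduction}

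We consider the Cauchy problem
\begin{equation}\label{e:main}
\partial_t u=\nabla\cdot\left(u\nabla^{\alpha-1}u^{m-1}\right)
\quad\text{in }(0,\infty)\times\RN,\qquad u(0,\cdot)=u_0\ge0,
\end{equation}
where $\alpha\in(0,2)$, $m\ge2$ and
$\nabla^{\alpha-1}=\nabla(-\Delta)^{\frac\alpha2-1}$. This operator and its
divergence are given by the principal values
\begin{equation}\label{e:kernels}
\nabla^{\alpha-1}w(x)=\int\bigl(w(z)-w(x)\bigr)\vec K(z-x)\dz,
\qquad
\nabla\cdot\nabla^{\alpha-1}w(x)=\int\bigl(w(z)-w(x)\bigr)K(z-x)\dz,
\end{equation}
where $\vec K(h)$ and $K(h)$ are positive multiples of $h|h|^{-N-\alpha}$
and $|h|^{-N-\alpha}$.

\begin{definition}[Weak solutions]
A weak solution of \eqref{e:main} is a function $u\ge0$, integrable on each
strip $(0,T)\times\RN$, such that $\nabla^{\alpha-1}u^{m-1}$ and
$u\nabla^{\alpha-1}u^{m-1}$ are locally integrable and \eqref{e:main},
including the initial condition, holds in the sense of distributions.
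\end{definition}

Biler, Imbert and Karch \cite{BIK} constructed weak solutions by vanishing
viscosity; see Theorem~\ref{thm:BIK}. Their H\"older continuity is the main
result of Imbert, Tarhini and Vigneron \cite{ITV}. The purpose of this note
is to give a short proof of that result, in the following scale-invariant form.

\begin{theorem}[H\"older regularity]\label{thm:main}
Let $\alpha\in(0,2)$ and $m\ge2$. There are $\beta\in(0,1)$ and $C>0$,
depending only on $N$, $m$ and $\alpha$, with the following property. Let
$u$ be a weak solution of \eqref{e:main} constructed in \cite{BIK}, with
$0\not\equiv u_0\in L^1\cap L^\infty(\RN;\R_+)$. Given $0<T_0<T_1$, set
\[
M=\|u\|_{L^\infty([T_0/2,T_1]\times\RN)},\qquad R=(M^{m-1}T_0)^{1/\alpha},\qquad
A=\begin{cases}1&\text{if }\alpha>1,\\
1+\|u_0\|_{L^1}/(MR^N)&\text{if }\alpha\le1.\end{cases}
\]
Then, for all $(t,x)$ and $(t',x')$ in $[T_0,T_1]\times\RN$,
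\begin{equation}\label{e:holder}
|u(t,x)-u(t',x')|\le CM\left(\frac{|x-x'|}{R}+A\,\frac{|t-t'|}{T_0}\right)^\beta .
\end{equation}
In particular,
$[u]_{C^\beta([T_0,T_1]\times\RN)}\le C'\|u\|_{L^\infty([T_0/2,T_1]\times\RN)}$
with $C'=C(1/R+A/T_0)^\beta$.
\end{theorem}

\begin{remark}
The class of solutions is that of \cite{ITV}. The theorem there is worded
for ``weak solutions'', but the abstract specifies those of \cite{BIK}, and
the proof relies on their approximations. Uniqueness is not known in
general, and we claim nothing about other distributional solutions.
\end{remark}

\begin{remark}\label{r:constant}
In the arXiv version of \cite{ITV}, the constant $C'$ is said to depend only
on $N,m,\alpha,T_0$. Theorem~\ref{thm:main} gives this when $\alpha>1$ and
$M\ge1$. In general that statement must be corrected, because neither of our
two additional dependences can be dropped. First, for the rescaled solutions
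$L^{-\alpha/(m-1)}u(t,Lx)$, the ratio of the H\"older seminorm to the
supremum grows at least like $L^\beta$. So $C'$ has to blow up as $M\to0$.
Second, for $\alpha\le1$ the modulus of continuity in time has to depend on
the mass; this is proved in Appendix~\ref{s:mass}.
\end{remark}

\paragraph{Review of the literature.}
For $m=2$, weak solutions were constructed by Caffarelli and V\'azquez
\cite{CafVaz}. Their H\"older continuity is due to Caffarelli, Soria and
V\'azquez \cite{CSV} for $\alpha\ne1$, and to Caffarelli and V\'azquez
\cite{CV} for $\alpha=1$. The proof of \cite{ITV} for $m\ge2$ builds on these
works and on \cite{CCV}. It consists of local energy estimates for upper and
lower truncations, two De Giorgi iterations, a lemma on intermediate values,
an improved oscillation lemma and an iteration over scales, with further
arguments when $\alpha\le1$. All the proofs we know of follow this scheme,
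including the recent one for anisotropic kernels in \cite{CGPS}.

Several ideas used below come from elsewhere. For the critical
quasi-geostrophic equation, whose diffusion does not degenerate, Kiselev,
Nazarov and Volberg \cite{KNV} and Constantin, Tarfulea and Vicol \cite{CTV}
avoid De Giorgi's method by a two-point maximum principle. In \cite{CTV}, as
here, the small parameter is the H\"older exponent. Ben Belgacem and Jabin
\cite{BJ} and Bresch and Jabin \cite{BrJ} propagate double integrals of
differences against a singular kernel to obtain compactness for continuity
equations. High powers of differences serve as test functions for the
fractional $p$-Laplacian in \cite{BLS}. The short-range part of the drift is
absorbed by the diffusion in \cite{CSV,I}, and moving frames are used in
\cite{S,CSV,CV,ITV}. Finally, our lower bound for the dissipation is a
relative of the ``good extra term'' of \cite{CCV} and of the point estimate
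of \cite{S}. We have not found the two-point energy estimate,
Theorem~\ref{thm:EE}, in the literature.

\paragraph{Organization of the paper and general ideas.}
\begin{itemize}
\item Section~\ref{s:prelim} recalls the approximate solutions and Morrey's
  embedding.
\item Section~\ref{s:energy} contains the energy estimate. Take two points
  with $u(x)>u(y)$. Every third point $z$ is either well below $x$ or well
  above $y$, so it dissipates energy at one of them. At $x$ the dissipation
  carries a factor $p$. At $y$ the equation may degenerate, but dissipation
  of order one survives, because the flow shrinks the regions of low density.
  Taking $z$ close to $y$ makes up for the missing factor. The gain is
  $p^{\alpha/(N+\alpha)}$, while the constants in the error terms do not
  depend on $p$.
\item Section~\ref{s:holder} deduces H\"older estimates in space and in
  time, and Section~\ref{s:proof} passes to the limit.
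\end{itemize}

\section{Preliminaries}\label{s:prelim}

\paragraph{Notations.}
We write $a\wedge b=\min(a,b)$, $a\vee b=\max(a,b)$ and $a_+=a\vee0$.
Space integrals are over $\RN$ unless a domain is shown, and the time
variable is often omitted. The positive constants $c$, $C$, and those hidden
in $\lesssim$ and $\gtrsim$, are \emph{universal}: they depend only on
$N,m,\alpha$. In particular, they do not depend on the exponent $p$ until it
is fixed at the end of Section~\ref{s:energy}.

\paragraph{Weak solutions.}
The regularized equation of \cite{BIK} is
\begin{equation}\label{e:reg}
\partial_tu=\nabla\cdot(uV)+\delta\Delta u,\qquad V=\nabla^{\alpha-1}G(u),
\end{equation}
with $\delta>0$ and $G(u)=(u^2+\epsilon^2)^{\frac{m-1}2}-\epsilon^{m-1}$.
Here $\epsilon>0$, or possibly $\epsilon=0$ if $m=2$ or $m\ge3$. Since
$uG''\le(m-1)G'$, these functions satisfy
\begin{equation}\label{e:G}
G\in C^{1,1}_{\mathrm{loc}}([0,\infty))\text{ is convex},\qquad G(0)=0,\qquad
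0<uG'(u)\le mG(u)\quad\text{for }u>0.
\end{equation}

\begin{theorem}[{Construction of solutions, from \cite[Theorems 2.6 and 5.1]{BIK}}]\label{thm:BIK}
Let $Y=L^1\cap L^\infty$ if $\alpha\le1$, and
$Y=L^1\cap\bigcap_{N/(\alpha-1)<q<\infty}H^{\alpha-1,q}$ if $\alpha>1$.
For non-negative data in $Y$, equation \eqref{e:reg} has a unique solution in
$C([0,\infty);Y)$. It is non-negative, its mass is constant and its supremum
does not increase.

For $u_0\in L^1\cap L^\infty(\RN;\R_+)$, a global weak solution of
\eqref{e:main} with constant mass is obtained as the limit, in the sense of
distributions, of such solutions $u_n$. Here $\delta_n,\epsilon_n\to0$, and
the data $u_n(0)$ are bounded in $L^\infty$ and converge to $u_0$ in $L^1$.
\end{theorem}

Theorem~\ref{thm:main} applies to every weak solution obtained in this way.

The solutions of \eqref{e:reg} are classical for $t>0$, by the usual
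bootstrap in Duhamel's formula for the heat equation. Indeed, locally in
$t>0$, the flux $uV$ is bounded in $L^q$ for all large $q<\infty$, so $u$ is
bounded in $C^\gamma(\RN)$ for all $\gamma<1$. If $u$ is bounded in
$C^\gamma$ with $(\alpha-1)_+<\gamma<2$, then $G(u)$ is bounded in
$C^\gamma\cap L^1$. Hence $uV$ is bounded in $C^{\gamma'}$ for
$0<\gamma'<\gamma-(\alpha-1)_+$, and $u$ is bounded in $C^{1+\gamma'}$.
Finitely many steps lead to an exponent larger than $2$. Then $V$ and
$\nabla\cdot V$ are bounded, and the strong maximum principle gives $u>0$
unless $u\equiv0$. These bounds depend on $\delta$ and only serve to justify
the computations.

\paragraph{Scaling invariance of the equation.}
Suppose that $u$ solves \eqref{e:reg} and $0<u(t_0)\le\bar M$ at some time
$t_0>0$. For $\tau>0$, the function
\begin{equation}\label{e:scaling}
\tilde u(t,x)=\bar M^{-1}u(t_0+\tau t,\bar Rx),\qquad
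\bar R=\bigl(\tau G(\bar M)\bigr)^{1/\alpha},
\end{equation}
solves \eqref{e:reg} with viscosity $\delta\tau/\bar R^2$ and nonlinearity
$G(\bar M\,\cdot)/G(\bar M)$, which again satisfies \eqref{e:G}. This leads
to the following class.

\begin{definition}[Normalized solutions]
Let $0<\delta\le1$, and let $G$ satisfy \eqref{e:G} and $G(1)=1$. A
normalized solution is a classical solution $u\in C([0,\infty);L^1)$ of
\eqref{e:reg} such that $0<u\le1$ and $\nabla u$, $D^2u$ are bounded on each
strip $[0,T]\times\RN$.
\end{definition}

In Sections~\ref{s:energy} and~\ref{s:holder}, $u$ is a normalized solution and
\[
v=\sqrt u,\qquad g(v)=G(v^2),\qquad w=G(u)=g(v),\qquad V=\nabla^{\alpha-1}w .
\]
The function $g$ is convex and increasing, and \eqref{e:G} gives
\begin{equation}\label{e:g}
ag'(a)\le2m\,g(a),\qquad g(\lambda a)\le\lambda^{2m}g(a)\quad(a\ge0,\ \lambda\ge1),
\qquad v^{2m}\le w\le u\le1 .
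\end{equation}

\paragraph{Sobolev embedding.}
For $p>N+1$, Morrey's embedding $W^{(N+1)/p,\,p}(B_1)\subset C^{1/p}(B_1)$
reads \cite[Theorem~8.2]{DPV}
\begin{equation}\label{e:morrey}
[\varphi]_{C^{1/p}(B_1)}^p\le C_{N,p}\left(\int_{B_1}|\varphi|^p\dx
+\iint_{B_1\times B_1}\frac{|\varphi(x)-\varphi(y)|^p}{|x-y|^{2N+1}}\dx\dy\right).
\end{equation}

\section{Energy estimate}\label{s:energy}

For $\rho>0$, the long-range part of $V$ is
\[
V_\rho(x)=\int_{|h|>\rho}w(x+h)\vec K(h)\dd h .
\]
The field $V_1$ is bounded and continuous. Its Lipschitz constant in $x$ is
universally bounded, because $0\le w\le1$ and the gradient of
$\vec K\un_{|h|>1}$ is a finite measure. We call \emph{trajectory} a solution
of $X'=-V_1(t,X)$. Given a trajectory and $0<\xi\le1$, we set
\[
s=2N+1,\qquad \psi_\xi(t,x)=\xi^{N+1}\bigl(\xi^2+|x-X(t)|^2\bigr)^{-s/2}.
\]
The integral of $\psi_\xi$ is a universal constant, and
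\begin{equation}\label{e:psi}
|\nabla\psi_\xi|\le\frac{s\,\psi_\xi}{\xi\vee|x-X|},\qquad
|\Delta\psi_\xi|\lesssim\frac{\psi_\xi}{\xi^2},\qquad
\psi_\xi(x)\le\Bigl(1+\frac{|z-x|}\xi\Bigr)^s\psi_\xi(z).
\end{equation}
With $r=|x-y|$ and $k(t,x,y)=\psi_1(t,x)\,r^{-s}$, we define the energy and
the dissipation by
\[
J(t)=\iint\bigl(v(x)-v(y)\bigr)_+^p\,k\dx\dy,\qquad
E(t)=\iint_{r\le1}\bigl(v(x)-v(y)\bigr)_+^p\,\frac{w(x)}{r^\alpha}\,k\dx\dy .
\]
We always assume that
\begin{equation}\label{e:p}
p\ge8m\nu/\alpha,\qquad\text{where }\nu=2s+3 .
\end{equation}
Since $u$ is Lipschitz, $|v(x)-v(y)|=O(r^{1/2})$. Thus $J$ and $E$ are locally
bounded on $[0,\infty)$.

\begin{theorem}[Energy estimate]\label{thm:EE}
There are universal constants $p$ and $C_1$ such that, for every normalized
solution and every trajectory,
\[
J'+E\le C_1J\qquad\text{in the sense of distributions on }(0,\infty).
\]
\end{theorem}

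We first compute $J'$. Then we estimate the drift (Lemma~\ref{l:drift}) and
the diffusion (Lemma~\ref{l:common}). The proof is completed in
\S\ref{ss:end}.

\subsection{The time derivative of the energy}

Given a level $b\ge0$ and a sign, let
\begin{equation}\label{e:defP}
f=\pm(v-b),\qquad F=f_+^p,\qquad P_\pm=\tfrac p2\,v f_+^{p-1}\mp f_+^p,
\qquad a=v\vee b .
\end{equation}
Where $f>0$, we have $a=v\ge f$ for the upper sign and $a=v+f$ for the lower
one. Therefore
\begin{equation}\label{e:P}
F\le af_+^{p-1}\le P_\pm\le\tfrac p2\,af_+^{p-1},\qquad
P_+\ge\tfrac p4\,af_+^{p-1}.
\end{equation}
Moreover, for fixed $b$,
\begin{equation}\label{e:mono}
P_\pm\,f^{-p/2}\quad\text{is a non-decreasing function of }f>0,
\end{equation}
since its derivative is $\frac p2(\frac p2-1)f^{p/2-2}v$. This property is
the reason for the square root: for powers of $b-u$, its analogue fails near
$u=0$.

The function $\Phi(u_1,u_2)=(\sqrt{u_1}-\sqrt{u_2})_+^p$ is $C^2$ on
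$(0,\infty)^2$. It is convex, because
\[
(\sqrt{u_1}-\sqrt{u_2})_+^2=\sup_{0<\tau\le1}\bigl[(1-\tau)u_1+(1-\tau^{-1})u_2\bigr].
\]
In particular, $F$ is a convex function of $u$. As $u\,\partial_uF-F=\pm P_\pm$,
the chain rule and \eqref{e:reg} give
\begin{equation}\label{e:one}
\partial_tF\le\nabla\cdot(FV)\pm P_\pm\nabla\cdot V+\delta\Delta F .
\end{equation}

For two points we take $f=v(x)-v(y)$, so that $F=\Phi(u(x),u(y))$. Then $P_+$
is evaluated at $x$ with the level $b=v(y)$, and $P_-$ is evaluated at $y$
with the level $b=v(x)$. In both cases $a=v(x)$ where $f>0$. The same
computation, using the joint convexity of $\Phi$, gives
\[
\partial_tF\le\nabla_x\cdot\bigl(FV(x)\bigr)+\nabla_y\cdot\bigl(FV(y)\bigr)
+P_+\nabla\cdot V(x)-P_-\nabla\cdot V(y)+\delta(\nabla_x+\nabla_y)^2F .
\]
We integrate against $k$. Cut-offs at the diagonal and at infinity can be
removed, since $V$, $\nabla\cdot V$, $Fr^{-s-1}$ and $P_\pm r^{-s-1}$ are
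bounded locally in time. As $(\nabla_x+\nabla_y)r=0$, we obtain
\begin{equation}\label{e:Jprime}
\begin{split}
J'\le{}&\iint kF\left(\frac{\partial_t\psi_1-V\cdot\nabla\psi_1+\delta\Delta\psi_1}{\psi_1}(x)
+\frac sr\,|V(x)-V(y)|\right)\dx\dy\\
&+\iint k\bigl(P_+\nabla\cdot V(x)-P_-\nabla\cdot V(y)\bigr)\dx\dy .
\end{split}
\end{equation}

\subsection{Estimates for the drift}

We measure the drift by the following quantity, which is non-increasing in
$\rho>0$:
\[
\cR_\rho(x)=\frac13\int|w(z)-w(x)|\Bigl(1\wedge\frac{|z-x|}\rho\Bigr)K(z-x)\dz .
\]

\begin{lemma}\label{l:drift}
There is a universal $\eta\in(0,1]$ such that, for $r=|x-y|>0$ and $0<\xi\le1$,
\begin{align}
\frac sr\,|V(x)-V(y)|&\le C\,\cR_r(x)+\cR_{\eta r}(y),\label{e:drift1}\\
\partial_t\psi_\xi-V\cdot\nabla\psi_\xi+\delta\Delta\psi_\xi
&\le\bigl(\cR_{\eta\xi}+C\xi^{-2}\bigr)\psi_\xi .\label{e:drift2}
\end{align}
\end{lemma}

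\begin{proof}
As $\vec K$ is odd, $V-V_\rho$ is the part of the first integral in
\eqref{e:kernels} where $|z-x|\le\rho$. Hence $|V-V_\rho|\lesssim\rho\,\cR_\rho$,
and we can fix $\eta$ so that
\begin{equation}\label{e:eta}
\frac s\rho\,|V-V_{\eta\rho}|\le\cR_{\eta\rho}\qquad\text{for all }\rho>0 .
\end{equation}
By oddness again,
\[
V(x)-V_{\eta r}(y)=\int\bigl(w(z)-w(x)\bigr)
\Bigl[\vec K(z-x)-\vec K(z-y)\un_{|z-y|>\eta r}\Bigr]\dz .
\]
(Integrate over a ball of radius $L\to\infty$; moving its center from $x$ to
$y$ costs $O(L^{-\alpha})$.) The bracket has size at most $C|z-x|K(z-x)$ if
$|z-x|\le2r$. Otherwise it has size at most $CrK(z-x)$, by the mean value
theorem. So $|V(x)-V_{\eta r}(y)|\lesssim r\,\cR_r(x)$, and \eqref{e:drift1}
follows from \eqref{e:eta}.

Next,
$\partial_t\psi_\xi-V\cdot\nabla\psi_\xi=(V_1(X)-V(x))\cdot\nabla\psi_\xi$.
Since $|V_{\eta\xi}-V_1|\lesssim1/\xi$ and $V_1$ is Lipschitz,
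\[
|V_1(X)-V(x)|\le|V(x)-V_{\eta\xi}(x)|+C/\xi+C|x-X| .
\]
Now \eqref{e:drift2} follows from \eqref{e:psi} and \eqref{e:eta}.
\end{proof}

\subsection{Common estimate for $P_+$ and $P_-$}

The next lemma involves one space variable and a general weight $\kappa$. Its
point is that the constant does not depend on $p$.

\begin{lemma}\label{l:common}
Let $f$, $F$, $P=P_\pm$ and $a$ be given by \eqref{e:defP}. Let $\kappa$ and
$\rho$ be almost everywhere positive functions on $\RN$ such that $\kappa P$
is integrable, $\rho$ is $1$-Lipschitz and
\begin{equation}\label{e:weight}
\kappa(x)\le\Bigl(1+\frac{|z-x|}{\rho(x)}\Bigr)^{2s}\kappa(z).
\end{equation}
Let $S$ be the set of pairs $(x,z)$ with $f(x)>0$, $f(z)\le f(x)/2$ and
$\kappa(z)\le2^{p/2-2}\kappa(x)$. Then
\[
\int\kappa P\,\bigl(\pm\nabla\cdot V+\cR_{\rho(x)}\bigr)\dx
\le C\int\kappa F\,\frac{g(a)}{\rho^{\alpha}}\dx
-\frac13\iint_S\kappa P(x)\,|w(z)-w(x)|\,K(z-x)\dx\dz .
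\]
\end{lemma}

\begin{proof}
\textbf{Step 1: symmetrization.} Set
\[
\ell=\frac{|z-x|}{\rho(x)},\qquad\theta=\frac13\wedge\frac{|z-x|}{\rho(x)+\rho(z)} .
\]
Then $\theta$ is symmetric in $(x,z)$, and $\frac13(1\wedge\ell)\le\theta\le\ell$
because $\rho$ is $1$-Lipschitz. The difference $\pm(w(z)-w(x))$ has the sign
of $f(z)-f(x)$. By \eqref{e:kernels}, the left-hand side is thus at most
\begin{multline*}
\iint\kappa P(x)\bigl[\sgn(f(z)-f(x))+\theta\bigr]\,|w(z)-w(x)|\,K(z-x)\dx\dz\\
=\iint_{f(z)>f(x)}\Gamma(x,z)\,|w(z)-w(x)|\,K(z-x)\dx\dz,
\end{multline*}
where
\[
\Gamma(x,z)=(1+\theta)\,\kappa P(x)-(1-\theta)\,\kappa P(z).
\]
To be precise, we run the whole proof with $K\un_{|h|>\tau}$ in place of $K$,
so that these integrals converge absolutely. As $\tau\to0$, the truncations of
$\nabla\cdot V$ converge uniformly, and those of $\cR_\rho$ and of the integral
over $S$ converge monotonically.

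\medskip\noindent
\textbf{Step 2: the negative part of $\Gamma$.}
If $(x,z)\in S$, then $\kappa P(z)\le\frac14\kappa P(x)$ by \eqref{e:mono}.
Hence $\Gamma(z,x)\le(\frac43\cdot\frac14-\frac23)\kappa P(x)=-\frac13\kappa P(x)$.
This yields the integral over $S$.

\medskip\noindent
\textbf{Step 3: the positive part of $\Gamma$.}
Suppose that $f(z)>f(x)$ and $\Gamma(x,z)>0$. Then $f(x)>0$. From
\eqref{e:mono}, \eqref{e:weight} and
$\frac{1+\theta}{1-\theta}\le1+3\theta\le(1+\ell)^3$, we get
\[
0<\Gamma(x,z)\le(1+\theta)\,\kappa P(x)
\left[1-(1+\ell)^{-\nu}\Bigl(\frac{f(z)}{f(x)}\Bigr)^{p/2}\right].
\]
This has two consequences:
\[
\Gamma(x,z)\lesssim(1\wedge\ell)\,\kappa P(x)\qquad\text{and}\qquad
f(z)\le\lambda f(x),\quad\text{where }\lambda=(1+\ell)^{2\nu/p}.
\]
By the second one, $v(x)$ and $v(z)$ are at most $\lambda a$, where $a=a(x)$,
and they differ by at most $(\lambda-1)f(x)$. We use \eqref{e:g}, the
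inequality $\lambda-1\le\lambda\log\lambda$, and \eqref{e:p}:
\[
|w(z)-w(x)|\le g'(\lambda a)(\lambda-1)f(x)
\le2m\,\lambda^{2m}\log\lambda\;\frac{g(a)}a\,f(x)
\lesssim\frac1p\,(1+\ell)^{\alpha/2}\log(1+\ell)\,\frac{g(a)}a\,f(x).
\]
The factor $1/p$ cancels the factor $p$ in $P\le\frac p2af^{p-1}$, so that
\[
\Gamma(x,z)\,|w(z)-w(x)|\lesssim
\kappa F(x)\,g(a)\,(1\wedge\ell)(1+\ell)^{\alpha/2}\log(1+\ell).
\]
This function of $\ell$ is $O(\ell^2)$ at $0$ and $O(\ell^{3\alpha/4})$ at
infinity. Its integral against $K(z-x)\dz$ is therefore $C\rho(x)^{-\alpha}$.
\end{proof}

\subsection{Proof of the energy estimate}\label{ss:end}

\begin{proof}[Proof of Theorem~\ref{thm:EE}]
\textbf{Step 1: the error terms.}
Let $\rho=\eta(1\wedge r)$. By Lemma~\ref{l:drift}, the large parenthesis in
\eqref{e:Jprime} is at most $C+C\cR_\rho(x)+\cR_\rho(y)$. By \eqref{e:P}, we
have $F\le P_-$, and $CF\le P_+$ as soon as $p\ge4C$. Hence
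\[
J'\le CJ+\iint kP_+\bigl(\nabla\cdot V+\cR_\rho\bigr)(x)\dx\dy
+\iint kP_-\bigl(-\nabla\cdot V+\cR_\rho\bigr)(y)\dx\dy .
\]
We apply Lemma~\ref{l:common} to the first integral in the variable $x$, with
$b=v(y)$ and $\kappa=k(\cdot,y)$. We apply it to the second one in the
variable $y$, with $b=v(x)$ and $\kappa=k(x,\cdot)$. In both cases
\eqref{e:weight} follows from \eqref{e:psi} and the triangle inequality, and
$g(a)=w(x)\le1$ where $F>0$. We obtain
\begin{equation}\label{e:JD}
J'\le C(J+E)-\tfrac13(D_++D_-),
\end{equation}
where $D_+$ and $D_-$ are the integrals in $(x,y,z)$ of
\[
kP_+\,|w(z)-w(x)|\,K(z-x)\qquad\text{and}\qquad kP_-\,|w(z)-w(y)|\,K(z-y)
\]
over the corresponding sets $S$. Here $k$ and $P_\pm$ are evaluated at $(x,y)$.

\medskip\noindent
\textbf{Step 2: the dissipation.}
Let $\sigma=p^{-1/(N+\alpha)}$. We take $p$ so large that $\sigma\le1/4$ and
$(3/\sigma)^s\le2^{p/2-2}$. Fix $x,y$ with $r\le1$ and $f=v(x)-v(y)>0$, and let
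$z$ lie in the annulus
\[
\sigma r\le|z-y|\le2\sigma r .
\]
Then $r/2\le|z-x|\le2r$. So $k(z,y)$ and $k(x,z)$ are at most
$(3/\sigma)^sk(x,y)$, and the condition on the weight holds in both sets $S$.
Let $\bar v=\frac12(v(x)+v(y))$. The convexity of $g$ and \eqref{e:g} give
\[
w(x)-g(\bar v)\ge g(\bar v)-w(y)\ge\frac f2\,\frac{g(\bar v)}{\bar v}
\gtrsim f\,\frac{w(x)}{v(x)} .
\]
There are two cases.
\begin{itemize}
\item If $v(z)\le\bar v$, then $(x,y,z)$ contributes to $D_+$. We have
  $P_+\ge\frac p4v(x)f^{p-1}$ and $K(z-x)\gtrsim r^{-N-\alpha}$.
\item If $v(z)>\bar v$, then $(x,y,z)$ contributes to $D_-$. We have
  $P_-\ge v(x)f^{p-1}$ and
  $K(z-y)\gtrsim(\sigma r)^{-N-\alpha}=p\,r^{-N-\alpha}$.
\end{itemize}
In either case the integrand is at least $c\,p\,kf^pw(x)\,r^{-N-\alpha}$. The
annulus has measure $c(\sigma r)^N$, so
\[
D_++D_-\ge c\,p\,\sigma^NE=c\,p^{\alpha/(N+\alpha)}E .
\]
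We insert this in \eqref{e:JD} and fix $p$ large enough.
\end{proof}

\section{H\"older estimates for normalized solutions}\label{s:holder}

From now on, $p$ is the universal exponent of Theorem~\ref{thm:EE}.

\begin{lemma}[Regularity in space]\label{l:space}
For $t\ge1$ and $x,y\in\RN$, we have $|v(t,x)-v(t,y)|^p\lesssim|x-y|$.
\end{lemma}

\begin{proof}
Let $\lambda\ge1$ and $\gamma=(N+1)/\alpha$. The pairs with
$w(x)>\lambda r^\alpha$ satisfy $r\le1$, and they contribute at most
$E/\lambda$ to $J$. For the other pairs,
$v(x)^{2m}\le w(x)\le1\wedge\lambda r^\alpha$. Therefore
\[
J\le\frac E\lambda+C\int\bigl(1\wedge\lambda|h|^\alpha\bigr)^{\frac p{2m}}
\frac{\mathrm{d}h}{|h|^{2N+1}}\le\frac E\lambda+C\lambda^\gamma,
\]
where the integral converges by \eqref{e:p}. Theorem~\ref{thm:EE} now gives
$J'\le(C_1-\lambda)J+C\lambda^{\gamma+1}$. For $0<t\le1$, we choose
$\lambda=(C_1+\gamma+1)/t$ and find $(t^{\gamma+1}J)'\le C$. As $J$ is bounded
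near $t=0$, it follows that $J(1)\le C$.

Since $\psi_1(1,\cdot)\gtrsim1$ on the unit ball centered at $X(1)$, the
embedding \eqref{e:morrey} bounds the $C^{1/p}$ seminorm of $v(1)$ on this
ball. The point $X(1)$ is arbitrary and $0<v\le1$, so the lemma holds for
$t=1$. Translation in time gives it for $t\ge1$.
\end{proof}

\begin{lemma}[Regularity along trajectories]\label{l:time}
For every trajectory and $1\le t_0<t$, we have
\[
|v(t,X(t))-v(t_0,X(t_0))|^p\lesssim(t-t_0)^{1/3}.
\]
\end{lemma}

\begin{proof}
We may assume that $\xi=(t-t_0)^{1/3}\le1$. Let $b=v(t_0,X(t_0))$ and
$I=\int|v-b|^p\psi_\xi\dx$. For each sign, we integrate \eqref{e:one} against
$\psi_\xi$ and use \eqref{e:drift2} and $F\le P_\pm$. Lemma~\ref{l:common},
with $\kappa=\psi_\xi$ and $\rho=\eta\xi$, then gives
\[
\frac{\mathrm d}{\mathrm dt}\int F\psi_\xi\dx
\le C\xi^{-2}+\int\psi_\xi P_\pm\bigl(\pm\nabla\cdot V+\cR_{\eta\xi}\bigr)\dx
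\le C\xi^{-2}+C\xi^{-\alpha}.
\]
Thus $I(t)\le I(t_0)+C\xi$. Since $\int|x-X|\,\psi_\xi\dx\lesssim\xi$,
Lemma~\ref{l:space} gives first $I(t_0)\lesssim\xi$ and then
$|v(t,X(t))-b|^p\lesssim I(t)+\xi\lesssim\xi$.
\end{proof}

Trajectories move at speed $|V_1|$. If $\alpha>1$, then $\vec K$ is integrable
at infinity and $|V_1|\lesssim1$. For every $\alpha$, we have
$|V_1|\lesssim\|w\|_{L^1}\le\|u\|_{L^1}$. As $u=v^2\le1$, the two lemmas give,
with $\beta=1/(3p)$,
\begin{equation}\label{e:normalized}
|u(t,x)-u(t',x')|\lesssim\bigl(|x-x'|+A_0|t-t'|\bigr)^\beta\qquad\text{for }t,t'\ge1,
\end{equation}
where $A_0=1$ if $\alpha>1$ and $A_0=1+\sup_t\|u(t)\|_{L^1}$ if $\alpha\le1$.

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u_n\to u$ be as in Theorem~\ref{thm:BIK}. Fix $t_0,\tau,\bar M>0$ such
that $u_n(t_0)\le\bar M$ for large $n$. In the rescaling \eqref{e:scaling} of
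$u_n$, the length $\bar R$ tends to $(\tau\bar M^{m-1})^{1/\alpha}$ and the
viscosity tends to $0$. So, for large $n$, the function $\tilde u_n$ is a
normalized solution of mass $\|u_n(0)\|_{L^1}/(\bar M\bar R^N)$, and it
satisfies \eqref{e:normalized}. We use this twice.

First, take $\bar M=\sup_n\|u_n(0)\|_{L^\infty}$ and arbitrary $t_0,\tau$. We
find that the $u_n$ are uniformly H\"older continuous on
$[t_0+\tau,\infty)\times\RN$ for large $n$. Hence $u$ is continuous for $t>0$,
and $u_n\to u$ locally uniformly there.

Next, pick $t_0\in[T_0/2,3T_0/4]$ such that $\int u(t_0)=\int u_0$; in
particular $M>0$. The functions $u_n(t_0)$ converge pointwise to $u(t_0)$, and
their masses converge to its mass. By Scheff\'e's lemma they converge in
$L^1$. Being uniformly H\"older continuous, they also converge uniformly. Thus
$u_n(t_0)\le2M$ for large $n$, and we can take $\bar M=2M$ and $\tau=T_0/4$.
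Then $t_0+\tau\le T_0$, and $\bar R$ tends to a universal multiple of $R$.
Letting $n\to\infty$ in \eqref{e:normalized} gives \eqref{e:holder}.
\end{proof}

\appendix
\section{Dependence on the mass for $\alpha\le1$}\label{s:mass}

This appendix justifies the last claim of Remark~\ref{r:constant}. It is not
used in the proof of Theorem~\ref{thm:main}. The idea is that a large distant
mass carries a bump along at high speed.

\begin{proposition}
Let $\alpha\le1$. There is a universal $T_0>0$ such that the solutions of
Theorem~\ref{thm:main} with $T_1=2T_0$ and $3/4\le M\le1$ have no common
modulus of continuity on $[T_0,T_1]\times\RN$.
\end{proposition}

\begin{proof}
For $\Lambda>1$ and $L\ge10$, let $H=\{z:z_1>0,\ 1<|z|<\Lambda\}$ and
$u_0=\un_{B_1}+\un_{LH}$, so that $0\le u\le1$. Define $V$ and $V_1$ from
$w=u^{m-1}$, and let $X$ be the trajectory with $X(0)=0$.

\medskip\noindent
\textbf{Step 1: the bump follows $X$.}
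Let $U=\phi*u$, where $\phi$ is a smooth probability density supported in
$B_1$. The equation gives
\[
(\partial_tU-V_1\cdot\nabla U)(x)=\int\nabla\phi(x-y)\cdot\bigl(V(y)-V_1(x)\bigr)u(y)\dy .
\]
This is universally bounded, because $V_1$ is Lipschitz and convolution with
$\vec K\un_{B_1}$ is bounded on $L^2$. We choose $T_0$ so small that, up to
time $2T_0$, the function $U$ varies by at most $1/4$ along trajectories, and
distances between trajectories vary by a factor of at most $2$. Initially
$U=1$ at the origin and $U=0$ for $2\le|x|\le8$. Hence, for $t\le2T_0$,
\begin{equation}\label{e:bump}
U(t,X(t))\ge3/4,\qquad U(t,x)\le1/4\quad\text{if }|x-X(t)|=4 .
\end{equation}
In particular $M\ge3/4$.

\medskip\noindent
\textbf{Step 2: $X$ moves fast.}
We fix $\Lambda$ and let $L\to\infty$; all limits are uniform in $t\le2T_0$.
Let $q=N/(1-\alpha/2)$. H\"older's inequality, the Hardy--Littlewood--Sobolev
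inequality and the boundedness of the Riesz transforms give
\[
\|V_1\|_{L^\infty}+\|V\|_{L^{2N/\alpha}}\lesssim\|w\|_{L^q}\le C_\Lambda L^{1-\alpha/2}.
\]
So $X(t)=o(L)$ and, for $\chi\in C_c^\infty(\RN)$,
\[
\left|\frac{\mathrm d}{\mathrm dt}\int u\,\chi(x/L)\dx\right|
\le C_{\chi,\Lambda}\,L^{-\alpha/2}\Bigl(1+\int_{L\supp\chi}u\dx\Bigr).
\]
It follows that $u(t,L\,\cdot)\to\un_H$ weakly. Since $0\le u\le1$ and mass is
conserved, $u(t,L\,\cdot)$ and $w(t,L\,\cdot)$ converge to $\un_H$ in $L^1$.
Applying the same bound successively on more than $2N/\alpha$ nested balls
between $B_L$ and $B_{L/2}$, we also get $\int_{B_{L/2}}u\dx\le|B_1|+o(1)$.
Thus $B_{L/2}$ contributes a universally bounded amount to $V_1(t,X(t))$, and
its complement contributes $L^{1-\alpha}\bigl(\int_H\vec K+o(1)\bigr)$. For
large $L$, the first component of $V_1(t,X(t))$ is therefore at least
$c\log\Lambda-C$.

Choosing $\Lambda$ and then $L$ large, we find $t>T_0$ arbitrarily close to
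$T_0$ with $|X(t)-X(T_0)|=4$. By \eqref{e:bump},
$\|u(T_0)-u(t)\|_{L^\infty}\ge U(T_0,X(T_0))-U(t,X(T_0))\ge1/2$.
\end{proof}

\end{document}
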